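\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\ex}{ex}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cI}{\mathcal{I}}

\title{\Large\bf A short proof that hypergraph Tur\'an densities fill an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Pikhurko showed that, for each $r\ge3$, every real number sufficiently close to $1$ from below is the Tur\'an density of a possibly infinite family of $r$-graphs. Their argument uses Ramanujan graphs, primes in arithmetic progressions and a recursive construction. We give a short self-contained proof that needs none of these. It rests on the first-order conditions for minimizing an explicit cubic polynomial on a simplex, and it yields the explicit interval $[1-(10^{12}r)^{1-r},1]$.
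\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $G$ consists of a finite vertex set $V(G)$ and a family of $r$-subsets of $V(G)$, called edges. We denote the number of edges by $|G|$. For a family $\mathcal F$ of $r$-graphs, $\ex(n,\mathcal F)$ is the largest number of edges in an $n$-vertex $r$-graph with no subgraph in $\mathcal F$. The limit
\[
 \pi(\mathcal F)\coloneqq\lim_{n\to\infty}\ex(n,\mathcal F)/\tbinom nr
\]
always exists~\cite{KNS} and is called the \emph{Tur\'an density} of $\mathcal F$. We write $\Pi^{(r)}_\infty$ for the set of these limits over all families $\mathcal F$, finite or infinite. The empty family shows that $1\in\Pi^{(r)}_\infty$.

By the Erd\H{o}s--Stone--Simonovits theorem~\cite{ESt,ESi}, the set $\Pi^{(2)}_\infty$ consists of $1$ and the numbers $1-1/k$ with $k$ a positive integer. For $r\ge3$ the set is much richer. Frankl and R\"odl~\cite{FR} disproved the jumping constant conjecture of Erd\H{o}s by finding an infinite decreasing sequence in $\Pi^{(r)}_\infty$, and Pikhurko~\cite{P} showed that this set is closed and has the cardinality of the continuum. Frankl, Peng, R\"odl and Talbot~\cite{FPRT} asked whether it contains an interval ending at $1$, while Grosu~\cite{G} asked for its Hausdorff dimension. Liu and Pikhurko~\cite[Theorem~1.1]{LP} answered both questions by proving that such an interval exists. We give a new proof of their theorem, with an explicit constant.

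\begin{theorem}\label{thm:main}
Let $r\ge3$ be an integer and let $\delta_r\coloneqq(10^{12}r)^{1-r}$. Then $[1-\delta_r,1]\subseteq\Pi^{(r)}_\infty$.
\end{theorem}

The proof in~\cite{LP} starts from the Ramanujan graphs of Lubotzky, Phillips and Sarnak~\cite{LPS}, taken along primes supplied by the prime number theorem in arithmetic progressions. It turns them into $3$-graphs whose Lagrangians decrease slowly to a limit, and inserts these into a recursive construction from~\cite{P}. Li, Liu and Pikhurko~\cite{LLP} later proved the analogous theorem for uniform Tur\'an densities, using a tower of expanding $2$-lifts. More is known when $r$ is large. Gillott and Randall Shaw~\cite{GS} derived much longer intervals from the theorem of~\cite{LP}, and Li, Liu and Mubayi showed that $[r!/r^r,1]\subseteq\Pi^{(r)}_\infty$ for all sufficiently large $r$ (see the account in~\cite[Section~1]{LL}). We know of no earlier proof for $r=3$ that avoids expanders.

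Our argument runs as follows. To each string $\bn$ of $m$ digits we attach a cubic polynomial $f_\bn$ whose minimum on the simplex is one minus a Tur\'an density. Among its variables are $x_1,\dots,x_m$, which are arranged along a path, and the $i$-th digit controls the coefficient of $x_i^2$. A further variable $w$ acts as a reservoir of weight. Comparing the derivatives in $x_i$ and in $w$ shows that the optimal values of the $x_i$ decay geometrically. We then list the strings in lexicographic order, as an odometer does. A step with a carry never increases the minimum, and any other step increases it by at most $4^{-m}$. The total increase is bounded below independently of $m$, so the minima become dense in an interval.

Several ingredients come from earlier work. The language of patterns is that of~\cite{P}. Frankl and R\"odl~\cite{FR} introduced the idea of playing a sparse set of extra edges inside one part of a multipartite construction against the loss caused by repeated vertices, and R\"odl and Sidorenko~\cite{RS} used it for multigraphs. Filling an interval by overlapping choices at successive scales is the method of both~\cite{LP} and~\cite{LLP}. Placing the digits along a path was suggested by Shearer's use of caterpillars to produce limit points of spectral radii of graphs~\cite{S}. The two operations in Section~\ref{sec:terminal} are standard, and we apply them as in~\cite[Section~5]{LP}. The new ingredient is the path with a reservoir, which replaces both the expanders and the recursion. None of the results just cited is used in the proof.

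Section~\ref{sec:prelim} relates polynomials to Tur\'an densities. Section~\ref{sec:construction} defines $f_\bn$ and describes its minimizers, and Section~\ref{sec:interval} obtains an interval for $r=3$. Section~\ref{sec:terminal} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} collects some remarks. Throughout, $[m]\coloneqq\{1,\dots,m\}$.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be a finite non-empty set. Expand $(\sum_{v\in V}x_v)^r$ and collect like terms. An \emph{$r$-pattern} on $V$ is a polynomial $f$ obtained from this expansion by deleting some of the terms. We think of $V$ as indexing the parts of an $r$-graph, and of the terms that remain in $f$ as the types of its \emph{non-edges}. Put
\[
 \Delta_V\coloneqq\Big\{\bx\in\R_{\ge0}^V\colon\sum_{v\in V}x_v=1\Big\}
 \qquad\text{and}\qquad
 \nu(f)\coloneqq\min_{\bx\in\Delta_V}f(\bx)\in[0,1].
\]
A \emph{minimizer} of $f$ is a point of $\Delta_V$ at which this minimum is attained. Let $\cI_r$ be the set of all numbers $\inf_{f\in\mathcal S}\nu(f)$, where $\mathcal S$ is a non-empty collection of $r$-patterns, possibly on different sets $V$.

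\begin{lemma}\label{lem:realize}
If $y\in\cI_r$, then $1-y\in\Pi^{(r)}_\infty$.
\end{lemma}

\begin{proof}
Let $y=\inf_{f\in\mathcal S}\nu(f)$. For an $r$-pattern $f$ on $V$, an \emph{$f$-coloring} of an $r$-graph $G$ is a map $\phi\colon V(G)\to V$ such that, for every edge $\{u_1,\dots,u_r\}$, the monomial $x_{\phi(u_1)}\cdots x_{\phi(u_r)}$ is absent from $f$. Let $\mathcal F$ consist of the $r$-graphs that have no $f$-coloring for any $f\in\mathcal S$. Colorings restrict to subgraphs, so an $r$-graph is $\mathcal F$-free if and only if it has an $f$-coloring for some $f\in\mathcal S$.

Fix $f\in\mathcal S$ and a map $\phi\colon[n]\to V$, and let $\bx\in\Delta_V$ record the proportions of the colors. Exactly $(1-f(\bx))n^r$ tuples in $[n]^r$ give a monomial absent from $f$, and at most $\binom r2n^{r-1}$ tuples have a repeated entry. Hence the largest $r$-graph $G$ on $[n]$ for which $\phi$ is an $f$-coloring satisfies
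\[
 (1-f(\bx))n^r-\tbinom r2n^{r-1}\le r!\,|G|\le(1-f(\bx))n^r.
\]
The upper bound gives $\pi(\mathcal F)\le1-y$. The lower bound, with $n\to\infty$ and $\bx$ tending to a minimizer of $f$, gives $\pi(\mathcal F)\ge1-\nu(f)$ for every $f\in\mathcal S$. Thus $\pi(\mathcal F)=1-y$.
\end{proof}

We also need the usual first-order condition.

\begin{fact}\label{fact:first-order}
Let $\bx$ be a minimizer of an $r$-pattern $f$. Then $\frac{\partial f}{\partial x_v}(\bx)\ge r\nu(f)$ for every $v$, with equality if $x_v>0$.
\end{fact}

\begin{proof}
If $x_u>0$, then moving a little weight from $u$ to any $v$ cannot decrease $f$. So the partial derivative in $x_u$ is the smallest of all the partial derivatives at $\bx$. By Euler's identity $\sum_u x_u\frac{\partial f}{\partial x_u}=rf$, this smallest value equals $r\nu(f)$.
\end{proof}

\section{Construction of patterns with geometric weights}\label{sec:construction}

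This section defines the $3$-patterns that we use and proves Proposition~\ref{prop:weights}, which contains all the information we need about their minimizers.

\begin{construction}[The pattern $f_\bn$]\label{con:f}
Let $m\ge1$ and $\bn=(n_1,\dots,n_m)\in\{41,\dots,75\}^m$. Take variables $z_1,\dots,z_{100}$, $x_1,\dots,x_m$ and $w$, and abbreviate
\[
 a\coloneqq w+\sum_{i=1}^m x_i,\qquad
 b_i\coloneqq\sum_{j=1}^{n_i}z_j,\qquad
 c\coloneqq\sum_{j=76}^{91}z_j,\qquad
 d\coloneqq\sum_{j=92}^{100}z_j.
\]
Define
\begin{equation}\label{eq:f}
 f_\bn\coloneqq\sum_{j=1}^{100}z_j^3+a^3+3\sum_{i=1}^m b_ix_i^2
 +3c\Big(a^2-2\sum_{i=1}^{m-1}x_ix_{i+1}\Big)+3d\,(a-x_1)^2 .
\end{equation}
\end{construction}

The last three summands in~\eqref{eq:f} add up to $\sum_j3z_jQ_j$, where $Q_j$ is
\[
 \sum_{i\colon n_i\ge j}x_i^2,\qquad a^2-2\sum_{i=1}^{m-1}x_ix_{i+1}\qquad\text{or}\qquad(a-x_1)^2
\]
according as $j\le75$, $76\le j\le91$ or $j\ge92$. Each $Q_j$ is obtained from the expansion of $a^2$ by deleting terms. Therefore $f_\bn$ is obtained from the expansion of $(z_1+\dots+z_{100}+a)^3$ by deleting terms, so it is a $3$-pattern. We write $\nu(\bn)\coloneqq\nu(f_\bn)$.

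\begin{proposition}\label{prop:weights}
Every minimizer of $f_\bn$ has the following properties.
\begin{enumerate}
\item[\rm(i)] The sum of any $k$ of the numbers $z_1,\dots,z_{100}$ lies between $(k-1)/100$ and $k/100$.
\item[\rm(ii)] We have $x_i/5\le x_{i+1}\le x_i/2$ for all $i\in[m-1]$.
\item[\rm(iii)] We have $x_1\ge1/66000$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $f\coloneqq f_\bn$ and $\nu\coloneqq\nu(\bn)$. Giving every $z_j$ weight $1/100$ shows that $\nu\le100^{-2}$. From now on, all expressions are evaluated at a fixed minimizer.

Each $Q_j$ has non-negative coefficients. So if $z_j>0$, then Fact~\ref{fact:first-order} gives $3z_j^2\le\partial f/\partial z_j=3\nu$. If $a>0$, then differentiating in a positive variable among $w,x_1,\dots,x_m$ gives $3a^2\le3\nu$ in the same way. Thus each of the $101$ numbers $z_1,\dots,z_{100},a$ is at most $1/100$. They add up to $1$, so any $k$ of them have sum at least $1-(101-k)/100=(k-1)/100$. This proves~(i).

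By~(i), we have $0.40\le b_i\le0.75$, $0.15\le c\le0.16$ and $0.08\le d\le0.09$. Hence
\begin{equation}\label{eq:ratios}
 \frac52\le\frac{b_i}{c}\le5\qquad\text{and}\qquad\frac12\le\frac dc\le\frac35 .
\end{equation}
Convexity gives $\nu\ge\sum_jz_j^3+a^3\ge101^{-2}$, while Fact~\ref{fact:first-order} gives
\[
 \nu\le\frac13\,\frac{\partial f}{\partial w}=a^2+2ca+2d(a-x_1)\le0.51\,a .
\]
It follows that $a\ge1/6000$.

Now put $x_0\coloneqq\frac dc(a-x_1)\ge0$ and $x_{m+1}\coloneqq0$. Differentiating~\eqref{eq:f}, we find that
\begin{equation}\label{eq:D}
 D_i\coloneqq\frac16\Big(\frac{\partial f}{\partial x_i}-\frac{\partial f}{\partial w}\Big)
 =b_ix_i-c\,(x_{i-1}+x_{i+1})\qquad\text{for all }i\in[m].
\end{equation}
For $i=1$, the term $cx_0$ arises because $a-x_1$ involves $w$ but not $x_1$.

We have $D_i\le0$ for every $i\in[m]$. This follows from Fact~\ref{fact:first-order} if $x_i>0$, and directly from~\eqref{eq:D} if $x_i=0$. By~\eqref{eq:ratios}, we get $\frac52x_i\le x_{i-1}+x_{i+1}$. So $x_{i+1}\le x_i/2$ implies $x_i\le x_{i-1}/2$. Since $x_{m+1}=0$, downward induction shows that
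\[
 x_i\le x_{i-1}/2\qquad\text{for all }i\in[m].
\]
In particular, $x_1+\dots+x_m\le x_0\le\frac35a<a$, which means that $w>0$.

As $w>0$, Fact~\ref{fact:first-order} gives $D_i\ge0$ for every $i\in[m]$. Hence $b_ix_i\ge cx_{i-1}$, and~\eqref{eq:ratios} yields
\[
 x_i\ge x_{i-1}/5\qquad\text{for all }i\in[m].
\]
This completes the proof of~(ii). Finally, $x_1\ge x_0/5\ge(a-x_1)/10$, so $x_1\ge a/11\ge1/66000$.
\end{proof}

\section{Filling an interval by counting with carries}\label{sec:interval}

We now let the digits vary and obtain the following result.

\begin{theorem}\label{thm:interval}
The set $\cI_3$ contains an open interval of length $10^{-10}$.
\end{theorem}

Order the strings in $\{41,\dots,75\}^m$ lexicographically. The next lemma says that $\nu(\bn)$ can rise only by tiny steps along this order.

\begin{lemma}\label{lem:carry}
If $\bn'$ is the immediate successor of $\bn$ in $\{41,\dots,75\}^m$, then $\nu(\bn')\le\nu(\bn)+4^{-m}$.
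\end{lemma}

\begin{proof}
For some $i\in[m]$, the string $\bn'$ arises from $\bn$ by adding $1$ to the $i$-th digit and changing all later digits from $75$ to $41$. At a minimizer of $f_\bn$ we therefore have
\[
 \nu(\bn')-\nu(\bn)\le f_{\bn'}-f_\bn
 =3z_{n_i+1}x_i^2-3(z_{42}+\dots+z_{75})\sum_{\ell=i+1}^m x_\ell^2
 \le0.03\,x_i^2-0.99\sum_{\ell=i+1}^m x_\ell^2 ,
\]
where the last step uses Proposition~\ref{prop:weights}(i) with $k=1$ and $k=34$. If $i<m$, then $x_{i+1}^2\ge x_i^2/25$ by Proposition~\ref{prop:weights}(ii), so the right-hand side is at most $0$. If $i=m$, then $x_m\le2^{1-m}$ by the same statement, so the right-hand side is at most $4^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Let $s_m\coloneqq\nu(41,\dots,41)$ and $t_m\coloneqq\nu(75,\dots,75)$, where both strings have length $m$. Evaluate $f_{(41,\dots,41)}$ at a minimizer of $f_{(75,\dots,75)}$. By parts (i) and (iii) of Proposition~\ref{prop:weights},
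\[
 t_m-s_m\ge3(z_{42}+\dots+z_{75})\,x_1^2\ge0.99/66000^2>10^{-10}.
\]
Setting $x_{m+1}=0$ in $f_{(n_1,\dots,n_{m+1})}$ gives $f_{(n_1,\dots,n_m)}$, so the sequences $(s_m)$ and $(t_m)$ are non-increasing. They converge to limits $s$ and $t$ with $t-s\ge10^{-10}$.

Let $y\in(s,t)$. For all large $m$ we have $s_m<y<t_m$. Let $\bn'$ be the first string of length $m$ with $\nu(\bn')>y$. It is not $(41,\dots,41)$, so it has an immediate predecessor $\bn$, and $\nu(\bn)\le y$. Lemma~\ref{lem:carry} gives $y<\nu(\bn')\le y+4^{-m}$. Letting $m\to\infty$, we conclude that $y\in\cI_3$.
\end{proof}

\section{Higher uniformities and terminal intervals}\label{sec:terminal}

Two operations on patterns complete the proof. The first adds $r-3$ vertices from a new part to every edge (compare~\cite{Peng}), and the second is the complete join (compare~\cite{G}). For $r\ge3$, let
\[
 \gamma_r\coloneqq\max_{0\le p\le1}\binom r3p^3(1-p)^{r-3}.
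\]
We have $\gamma_3=1$. For $r>3$, the choice $p=3/r$ gives $\binom r3p^3=\frac92(1-\frac1r)(1-\frac2r)\ge1$ and $(1-p)^{r-3}=(1+\frac3{r-3})^{-(r-3)}\ge e^{-3}$. Thus $\gamma_r>1/100$ for all $r\ge3$.

\begin{lemma}\label{lem:operations}
Let $r\ge3$ and $M\ge1$ be integers.
\begin{enumerate}
\item[\rm(i)] If $y\in\cI_3$, then $1-\gamma_r(1-y)\in\cI_r$.
\item[\rm(ii)] If $y\in\cI_r$, then $y/M^{r-1}\in\cI_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both maps are increasing and affine, so they commute with infima. It is therefore enough to treat the case $y=\nu(f)$ for a single pattern $f$.

For (i), let $p$ be the sum of the variables of $f$, and let $u$ be a new variable. The polynomial
\[
 g\coloneqq(p+u)^r-\binom r3u^{r-3}(p^3-f)
\]
is an $r$-pattern, because the terms of $(p+u)^r$ of degree $r-3$ in $u$ are those of $\binom r3u^{r-3}p^3$. For a given value of $p$, the maximum of $p^3-f$ is $p^3(1-y)$ by homogeneity. Hence $\nu(g)=1-\gamma_r(1-y)$.

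For (ii), let $g$ be the sum of $M$ copies of $f$ on disjoint sets of variables. This is an $r$-pattern. If the copies receive total weights $p_1,\dots,p_M$, then the least possible value of $g$ is $y\sum_ip_i^r$. By convexity, $\nu(g)=y/M^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:interval} and Lemma~\ref{lem:operations}(i), the set $\cI_r$ contains an interval $(\alpha,\beta)\subseteq(0,1)$ with $\beta-\alpha\ge10^{-12}$. Put $q\coloneqq r-1$. The function $x\mapsto x^{1/q}$ has derivative at least $1/q$ on $(0,1]$, so
\[
 \beta^{1/q}-\alpha^{1/q}\ge\frac{\beta-\alpha}{q}>\frac{10^{-12}}{r}=\delta_r^{1/q}.
\]
Let $0<y\le\delta_r$. The interval $(\alpha^{1/q},\beta^{1/q})$ is longer than $y^{1/q}$, so it contains $My^{1/q}$ for some positive integer $M$. Then $M^{r-1}y\in(\alpha,\beta)\subseteq\cI_r$. Lemma~\ref{lem:operations}(ii) gives $y\in\cI_r$, and Lemma~\ref{lem:realize} gives $1-y\in\Pi^{(r)}_\infty$. Since also $1\in\Pi^{(r)}_\infty$, the theorem follows.
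\end{proof}

\section{Concluding remarks}\label{sec:remarks}

$\bullet$ At a minimizer of $f_\bn$, every $D_i$ in~\eqref{eq:D} vanishes. Thus $x_{i-1}/x_i=b_i/c-x_{i+1}/x_i$, and $x_0/x_1$ is a continued fraction with entries $b_i/c\approx n_i/16$. The proof never has to evaluate it. The upper bound on $x_{i+1}/x_i$ keeps the reservoir non-empty and makes the last digit negligible, while the lower bound lets each digit absorb a carry from the one before it.

\medskip

$\bullet$ King, Piga, Sales and Sch\"ulke~\cite{KPSS} proved that, for every finite non-empty set $V$ and every $T\subseteq V^3$, the maximum of $\sum_{(i,j,k)\in T}x_ix_jx_k$ over $\Delta_V$ is the uniform Tur\'an density of a finite family of $3$-graphs. For a $3$-pattern $f$, the number $1-\nu(f)$ is such a maximum. Since $(0,\delta_3]\subseteq\cI_3$, these uniform densities are dense in $[1-\delta_3,1]$. This recovers~\cite[Corollary~1.2]{LP}.

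\medskip

$\bullet$ Our constants were chosen to keep the arithmetic easy, and $\delta_r$ is presumably far from the truth. Liu and Mubayi~\cite{LM} conjecture that every number in $[4/9,1)$ is a non-jump for $3$-graphs, which would allow $\delta_3=5/9$.

\end{document}
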